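\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\title[The Rogers--Ramanujan identities for $X^3=Y^b$]
{A Short Proof of the Rogers--Ramanujan Identities for the Curves $X^3=Y^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gap}{\mathcal G}
\newcommand{\Cone}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\defn}{\textbf}
\newcommand{\bs}{\boldsymbol}
\newcommand{\abs}[1]{\lvert#1\rvert}
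\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{\!q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
Let $b>3$ be coprime to $3$. Lau and Ono proved that the
Huang--Jiang--Oblomkov series $Z_{3,b}(q)$, which counts commuting
nilpotent matrices with $X^3=Y^b$ over finite fields, is a theta
quotient. They reduced this to Warnaar's $A_2$ Andrews--Gordon identities
by means of supernomials, multitableaux and rigged configurations. We
carry out the reduction with two classical facts instead: the
$q$-Vandermonde sum, and the fact that a finite abelian group has as many
subgroups of order $n$ as of index $n$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write $(q)_m:=(1-q)\cdots(1-q^m)$. The first Rogers--Ramanujan identity
\cite{Rogers} is the case $k=1$ of the Andrews--Gordon identity
\cite{Andrews74}
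\begin{equation}\label{eq:AG}
\sum_{r_1\geq\cdots\geq r_k\geq0}
\frac{q^{r_1^2+\cdots+r_k^2}}
{(q)_{r_1-r_2}\cdots(q)_{r_{k-1}-r_k}(q)_{r_k}}
=\prod_{\substack{n\geq1\\ n\not\equiv0,\pm(k+1)\ (\mathrm{mod}\ 2k+3)}}
\frac1{1-q^n}.
\end{equation}
These identities belong to the root system $A_1$. Analogues for $A_2$
were found by Andrews, Schilling and Warnaar \cite{ASW}, and Warnaar
\cite{Warnaar} later gave them manifestly positive sum sides.

Huang, Jiang and Oblomkov \cite{HJO} placed \eqref{eq:AG} in a family
indexed by the curves $X^a=Y^b$, with $1<a<b$ coprime. Let
$\Gamma=\langle a,b\rangle\subset\N=\{0,1,\ldots\}$, and call the
elements of $\Gap:=\N\setminus\Gamma$ the \defn{gaps}. Let $\Cone$ be the
set of $\bs n\in\N^{\Gap}$ such that $n_g\geq n_h$ for all gaps $g,h$
with $g-h\in\Gamma$. We put $n_g:=0$ for $g\notin\Gap$. With
$U(x):=\ind_{x\geq0}-\ind_{x\geq a}-\ind_{x\geq b}+\ind_{x\geq a+b}$, set
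\[
Q(\bs n):=\sum_{g,h\in\Gap}U(g-h)\,n_gn_h,
\qquad
\Pi(\bs n):=\prod_{g\in\Gap}
\frac{(q)_{n_g-n_{g-a-b}}}{(q)_{n_g-n_{g-a}}(q)_{n_g-n_{g-b}}}.
\]
The \defn{HJO series}, which converges for $\abs q<1$ by \cite{Huang}, is
\[
Z_{a,b}(q):=\sum_{\bs n\in\Cone}q^{Q(\bs n)}\,\Pi(\bs n).
\]

This series is a point count. Let $M_n^{a,b}(\Fq)$ consist of the pairs
$(X,Y)$ of commuting nilpotent $n\times n$ matrices over $\Fq$ with
$X^a=Y^b$. Then \cite[Theorem~1.4]{HJO} states that
\begin{equation}\label{eq:HJO}
P^{\mathrm{pt}}_{a,b}(q):=\prod_{n\geq1}(1-q^n)\cdot
\Biggl(\,\sum_{n\geq0}
\frac{\abs{M_n^{a,b}(\Fq)}}{\abs{\operatorname{GL}_n(\Fq)}}
\Biggr)\Bigg|_{q\mapsto q^{-1}}=Z_{a,b}(q).
\end{equation}
The expected value of this count is the product
\[
P_{a,b}(q):=\prod_{i\geq1}(1-q^i)^{-\rho_{a,b}(i)},
\qquad
\rho_{a,b}(i):=\min\{a,b,\dist(ai,(a+b)\Z)\}-1+\ind_{(a+b)\mid i}.
\]

\begin{conjecture}[Huang--Jiang--Oblomkov \cite{HJO}]
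The identity $Z_{a,b}(q)=P_{a,b}(q)$ holds for all coprime $1<a<b$.
\end{conjecture}

For $a=2$ this is \eqref{eq:AG}. For $a=3$, Huang, Lau, Ono and Paule
\cite{HLOP} conjectured an identity between finite sums that reduces the
problem to Warnaar's identities. They proved it for $b=4,5,7$ with the
$q$-Vandermonde sum, and for $b=8$ by computer algebra. Lau and Ono
\cite{LO} proved it for every $b$. They compared two expansions of a
$q$-supernomial coefficient, using Schilling's bijection between
multitableaux and rigged configurations \cite{Schilling}. Huang, Lau and
Ono \cite{HLO} have since settled the conjecture for all $a$, using the
compositional rational shuffle theorem and cylindric partitions.

Here we give a short proof of the theorem of Lau and Ono. From now on
$a=3$, and
\[
b=3k\pm1,\qquad \ell:=\lfloor b/3\rfloor,\qquad L:=b+3.
\]
Thus $\ell=k$ if $b=3k+1$, and $\ell=k-1$ if $b=3k-1$. For $0<j<L$, the
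\defn{Jacobi theta function} $\theta(q^j;q^L)$ is abbreviated to
\[
\theta_j:=\prod_{t\geq0}(1-q^{j+tL})(1-q^{L-j+tL}).
\]

\begin{theorem}[Lau--Ono \cite{LO}]\label{thm:main}
Let $b>3$ be coprime to $3$.

\noindent
(1) The three series $P^{\mathrm{pt}}_{3,b}(q)$, $Z_{3,b}(q)$ and
$P_{3,b}(q)$ are equal.

\noindent
(2) Explicitly,
\[
\sum_{\bs n\in\Cone}q^{Q(\bs n)}\prod_{g\in\Gap}
\frac{(q)_{n_g-n_{g-3-b}}}{(q)_{n_g-n_{g-3}}(q)_{n_g-n_{g-b}}}
=\prod_{i\geq1}(1-q^i)^{-\rho_{3,b}(i)}.
\]

\noindent
(3) Their common value is the level $L$ theta quotient
$\theta_{k+1}^2\theta_{2k+2}/(\theta_1\theta_2\cdots\theta_{L-1})$. With
$q=e^{2\pi i\tau}$, it is a rational power of $q$ times a modular
function with character on $\Gamma(L)$.
\end{theorem}

\begin{remark}
Apart from textbook facts, our proof quotes three results, all of which
are also quoted in \cite{LO}. They are Warnaar's identities
(Proposition~\ref{prop:warnaar}), formula \eqref{eq:HJO} for the point
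count in (1), and the transformation law of Siegel functions for (3). The
passage from $Z_{3,b}$ to Warnaar's sums, which is the main work of
\cite{LO}, is proved here in full.
\end{remark}

\begin{example}
Let $b=8$, the case done by computer in \cite{HLOP}. Name the variables
$(r_1,r_2,s,x_1,x_2)=(n_{13},n_{10},n_7,n_4,n_1)$ and
$(y_1,y_2)=(n_5,n_2)$, and put $\nu_i=x_i+y_i$. Then
\begin{align*}
Q(\bs n)&=r_1^2+r_2^2+s^2+\sum_{i=1}^2(\nu_i^2-r_i\nu_i)
+(y_1-y_2)(s-x_1)+y_2(s-x_2),\\
\Pi(\bs n)&=\frac1{(q)_{r_1-r_2}(q)_{r_2-s}(q)_s}
\qbinom{s-x_2}{x_1-x_2}\qbinom{r_1-y_2}{y_1-y_2}
\qbinom{s}{x_2}\qbinom{r_2}{y_2}.
\end{align*}
For fixed $\nu_1,\nu_2$, the sum over $x_1$ is a $q$-Vandermonde sum, and
after it so is the sum over $x_2$. The theorem gives
$Z_{3,8}(q)=1/(\theta_1^2\theta_2^2\theta_3\theta_5^2)$, with $L=11$.
\end{example}

\subsection*{New ideas}

As in \cite{HLOP,LO}, we fix the variables at the $k$ largest gaps. Two
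chains of free variables, $\bs x$ and $\bs y$, remain, and the sum over
them must be turned into Warnaar's sum over a single vector $\bs m$. In
\cite{HLOP} the $q$-Vandermonde sum is used to aim directly at Warnaar's
summand, and it is noted there that this fails for $b=8$ and $b=10$. We
go through an intermediate sum:
\[
\sum_{\bs x,\bs y}
\ \xrightarrow[\text{Lemma~\ref{lem:merge}}]{\ q\text{-Vandermonde}\ }\
\sum_{\bs\nu}
\ \xrightarrow[\text{Lemma~\ref{lem:duality}}]
{\ \text{order}\,\leftrightarrow\,\text{index}\ }\
\sum_{\bs m}.
\]

The first step simply adds the chains, $\bs\nu=\bs x+\bs y$. As in the
example, $Q$ supplies exactly the exponents that $\ell$ successive
$q$-Vandermonde sums require. For $b=4,5$ this is the argument of
\cite{HLOP}, and nothing more is needed.

For larger $b$ the result does not match Warnaar's sum term by term. The
second step is to notice that the two sums enumerate the subgroups of the
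same finite abelian $p$-group, ours by order and Warnaar's by index. They
are therefore equal.

Section~\ref{sec:background} counts subgroups and states Warnaar's
identities. Section~\ref{sec:proof} contains the proof of
Theorem~\ref{thm:main}.

\section{Subgroups of finite abelian groups and Warnaar's identities}
\label{sec:background}

The \defn{Gaussian polynomial} $\qbinom Nj$ equals
$(q)_N/((q)_j(q)_{N-j})$ if $0\leq j\leq N$, and is zero for all other
integers $N,j$. For $A,B\geq0$ and $n\in\Z$, the
\defn{$q$-Vandermonde sum} \cite[(3.3.10)]{AndrewsBook} and its mirror
image read
\begin{equation}\label{eq:vandermonde}
\qbinom{A+B}{n}
=\sum_{\alpha+\beta=n}q^{\beta(A-\alpha)}\qbinom A\alpha\qbinom B\beta
=\sum_{\alpha+\beta=n}q^{\alpha(B-\beta)}\qbinom A\alpha\qbinom B\beta.
\end{equation}
For a vector $\bs v\in\Z^\ell$ we write $\abs{\bs v}:=v_1+\cdots+v_\ell$
and $v_{\ell+1}:=0$.

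\subsection{Counting subgroups by order and by index}

Let $p$ be prime and let $c_1\geq\cdots\geq c_\ell\geq0$. We say that a
group has \defn{rank sequence} $\bs c$ if it is isomorphic to
$\bigoplus_{i=1}^{\ell}(\Z/p^i\Z)^{c_i-c_{i+1}}$. Its order is then
$p^{\abs{\bs c}}$. For $\bs\nu\in\Z^\ell$ put
\begin{equation}\label{eq:N}
N_{\bs c}(\bs\nu):=\prod_{i=1}^{\ell}
q^{\nu_i^2-c_i\nu_i}\qbinom{c_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}.
\end{equation}
Since $\qbinom Nj=\qbinom N{N-j}$, substituting $\bs\nu=\bs c-\bs m$ gives
\begin{equation}\label{eq:Nflip}
N_{\bs c}(\bs c-\bs m)=\prod_{i=1}^{\ell}
q^{m_i^2-c_im_i}\qbinom{c_i-c_{i+1}+m_{i+1}}{m_i}.
\end{equation}
The next formula goes back to Birkhoff, Delsarte, Dyubyuk and Yeh (see
\cite{Butler}). We include the standard proof.

\begin{proposition}\label{prop:subgroups}
Let $G$ have rank sequence $\bs c$, and let $q=1/p$. Then $G$ has exactly
$N_{\bs c}(\bs\nu)$ subgroups with rank sequence $\bs\nu$.
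\end{proposition}

\begin{proof}
The $p^i$-torsion subgroup $G[p^i]$ has order $p^{c_1+\cdots+c_i}$. The
$\mathbb F_p$-spaces $V_i:=p^{i-1}(G[p^i])$ satisfy
$V_1\supseteq\cdots\supseteq V_\ell$ and $\dim V_i=c_i$. These spaces can
only shrink on passing to a subgroup. We may therefore assume that
$\nu_{i+1}\leq\nu_i\leq c_i$ for all $i$, since otherwise both numbers
are zero.

Let $H$ have rank sequence $\bs\nu$. A homomorphism $\phi:H\to G$ is a
choice of $\phi(h)\in G[p^i]$ for each standard generator $h$, where
$p^i$ is the order of $h$. So there are $p^{\sum c_i\nu_i}$ of them. The
map $\phi$ is injective exactly when it is injective on $H[p]$, that is,
when the vectors $p^{i-1}\phi(h)\in V_i$ are linearly independent. For
uniformly random $\phi$, each vector is uniform in its $V_i$,
independently of the others. Choose them in order of decreasing $i$. If
the first $j$ are linearly independent, the next one avoids their span
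with probability $1-q^{c_i-j}$. Hence the number of injections is
\[
\prod_{i=1}^{\ell}q^{-c_i\nu_i}\prod_{j=\nu_{i+1}}^{\nu_i-1}(1-q^{c_i-j})
=\prod_{i=1}^{\ell}q^{-c_i\nu_i}
\frac{(q)_{c_i-\nu_{i+1}}}{(q)_{c_i-\nu_i}}.
\]
Taking $G=H$ gives
$\abs{\Aut H}=\prod_iq^{-\nu_i^2}(q)_{\nu_i-\nu_{i+1}}$. The quotient of
the two counts is \eqref{eq:N}.
\end{proof}

The following symmetry is also known. Delaunay and Jouhet \cite{DJ} prove
it with Hall--Littlewood functions, and point out the argument used here.

\begin{lemma}\label{lem:duality}
In $\Z[q^{\pm1},t]$, we have
\[
\sum_{\bs\nu\in\Z^\ell}N_{\bs c}(\bs\nu)\,t^{\abs{\bs\nu}}
=\sum_{\bs m\in\Z^\ell}N_{\bs c}(\bs c-\bs m)\,t^{\abs{\bs m}}.
\]
\end{lemma}

\begin{proof}
It suffices to check this at the infinitely many values $q=1/p$. By
Proposition~\ref{prop:subgroups}, the coefficient of $t^M$ then counts
the subgroups of $G$ of order $p^M$ on the left, and those of index $p^M$
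on the right. Taking annihilators matches the subgroups of order $p^M$ in
$G$ with the subgroups of index $p^M$ in the character group
$\widehat G\cong G$.
\end{proof}

\begin{remark}
The number of subgroups of a given order is a supernomial coefficient
(see \cite{Butler,Kirillov}), and Lemma~\ref{lem:duality} corresponds to
what \cite{LO} calls content symmetry. The deeper symmetry used there,
independence of the order of the rows of a multitableau, is not needed
here.
\end{remark}

\subsection{The \texorpdfstring{$A_2$}{A2} identities of Warnaar}

For $\bs r=(r_1,\ldots,r_k)$ with $r_1\geq\cdots\geq r_k\geq0$, put
\begin{align}
w(\bs r)&:=\frac{q^{r_1^2+\cdots+r_k^2}}
{(q)_{r_1-r_2}\cdots(q)_{r_{k-1}-r_k}(q)_{r_k}}
=\frac{q^{r_1^2+\cdots+r_k^2}}{(q)_{r_1}}
\prod_{i=1}^{k-1}\qbinom{r_i}{r_{i+1}},\notag\\
W(\bs r)&:=\sum_{m_1,\ldots,m_\ell\geq0}
q^{\sum_{i=1}^{\ell}(m_i^2-r_im_i)}\qbinom{r_\ell+r_k}{m_\ell}
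\prod_{i=1}^{\ell-1}\qbinom{r_i-r_{i+1}+m_{i+1}}{m_i}.\label{eq:W}
\end{align}

\begin{proposition}[Warnaar \cite{Warnaar}]\label{prop:warnaar}
For $b=3k\pm1>3$, we have
\begin{equation}\label{eq:warnaar}
\sum_{r_1\geq\cdots\geq r_k\geq0}w(\bs r)W(\bs r)
=\theta_{k+1}^2\,\theta_{2k+2}
\prod_{n\geq1}\frac{(1-q^{Ln})^2}{(1-q^n)^2}.
\end{equation}
\end{proposition}

\noindent
For $b=3k-1$ we have $L=3k+2$ and $\theta_{2k+2}=\theta_k$, and this is
\cite[(1.10)]{Warnaar}. For $b=3k+1$ we have $L=3k+4$ and
$\theta_{2k+2}=\theta_{k+2}$, and this is \cite[(1.11)]{Warnaar} with
$k+1$ in place of $k$.

\section{Proof of the main theorem}\label{sec:proof}

The least elements of $\Gamma$ in the nonzero classes modulo $3$ are $b$
and $2b$, and $\lfloor2b/3\rfloor=k+\ell$. So the gaps form two
progressions: $2b-3i$ for $1\leq i\leq k+\ell$, and $b-3i$ for
$1\leq i\leq\ell$. For $i\geq1$, put
\[
r_i:=n_{2b-3i},\qquad y_i:=n_{b-3i},\qquad
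x_i:=r_{k+i},\qquad \nu_i:=x_i+y_i,
\]
and let $s:=x_0:=r_k$. Then $x_i=y_i=0$ for $i>\ell$, and $\bs n$
consists of its \defn{boundary} $\bs r=(r_1,\ldots,r_k)$ together with
$\bs x,\bs y\in\Z^\ell$. Up to notation, these are the coordinates of
\cite{HLOP,LO}. Theorem~\ref{thm:main} will follow from the finite
identity below, which is equivalent to the one conjectured in \cite{HLOP}
and established in \cite[Theorem~3.1]{LO}. We prove it in
\S\ref{subsec:fixed}.

\begin{theorem}\label{thm:fixed}
For all $r_1\geq\cdots\geq r_k\geq0$, we have
\[
\sum_{\substack{\bs n\in\Cone\\ \text{with boundary }\bs r}}
q^{Q(\bs n)}\,\Pi(\bs n)=w(\bs r)W(\bs r).
\]
\end{theorem}

\subsection{The summand for \texorpdfstring{$a=3$}{a=3}}

Two gaps from different progressions have difference $\pm d$, where
\begin{equation}\label{eq:d}
d=(2b-3j)-(b-3i)=b-3(j-i)>-b.
\end{equation}
Here $-d\notin\Gamma$, while $d\in\Gamma$ exactly when $j\leq i$. Hence
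$\bs n\in\Cone$ if and only if $r_1\geq\cdots\geq r_k\geq0$ and
\begin{equation}\label{eq:cone}
s\geq x_i\geq x_{i+1},\qquad r_i\geq y_i\geq y_{i+1}
\qquad(1\leq i\leq\ell).
\end{equation}
For $1\leq i\leq\ell$, define
\[
F_i:=q^{e_i}\qbinom{s-x_{i+1}}{x_i-x_{i+1}}
\qbinom{r_i-y_{i+1}}{y_i-y_{i+1}},
\qquad
e_i:=\begin{cases}
(x_i-x_{i+1})(r_i-y_i),&b=3k+1,\\
(y_i-y_{i+1})(s-x_i),&b=3k-1.
\end{cases}
\]
Note that \eqref{eq:cone} says precisely that $F_1\cdots F_\ell\neq0$.

\begin{lemma}\label{lem:summand}
For $\bs n\in\Cone$, we have
\[
q^{Q(\bs n)}\,\Pi(\bs n)
=w(\bs r)\prod_{i=1}^{\ell}q^{\nu_i^2-r_i\nu_i}F_i.
\]
\end{lemma}

\begin{proof}
In $\Pi(\bs n)$, the gap $b-3i$ contributes $1/(q)_{y_i-y_{i+1}}$, and
the gap $2b-3i$ contributes
$(q)_{r_i-y_{i+1}}/((q)_{r_i-r_{i+1}}(q)_{r_i-y_i})$. Therefore
\[
\Pi(\bs n)=\prod_{i=1}^{k-1}\frac1{(q)_{r_i-r_{i+1}}}\cdot
\prod_{i=0}^{\ell}\frac1{(q)_{x_i-x_{i+1}}}\cdot
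\prod_{i=1}^{\ell}\qbinom{r_i-y_{i+1}}{y_i-y_{i+1}}.
\]
By telescoping, the middle product equals
$\frac1{(q)_s}\prod_{i=1}^{\ell}\qbinom{s-x_{i+1}}{x_i-x_{i+1}}$. It
remains to compare the powers of $q$.

The function $U$ is $1$ on $\{0,1,2\}$, is $-1$ on $\{b,b+1,b+2\}$, and
vanishes elsewhere. The multiples of $3$ in its support are $0$ and
$3(\ell+1)$, and the latter is too large to be a difference within the
shorter progression. For $d$ as in \eqref{eq:d}, $U(\abs d)$ is $-1$ if
$j=i$, is $1$ if $j-i\in\{\ell,\ell+1\}$, and is $0$ otherwise. Thus
\[
Q(\bs n)=\sum_{i\geq1}\bigl(r_i(r_i-r_{i+\ell+1})
+y_i(y_i-r_i+r_{i+\ell}+r_{i+\ell+1})\bigr).
\]
Now $r_{i+\ell+1}=0$ for $i>\ell$, and
$\sum_{i>k}r_i^2=\sum_{i=1}^\ell x_i^2$. So
\[
Q(\bs n)-\sum_{i=1}^kr_i^2-\sum_{i=1}^{\ell}(\nu_i^2-r_i\nu_i)
=\sum_{i=1}^{\ell}\bigl(r_i(x_i-r_{i+\ell+1})
+y_i(r_{i+\ell}+r_{i+\ell+1}-2x_i)\bigr).
\]
If $b=3k+1$, then $(r_{i+\ell},r_{i+\ell+1})=(x_i,x_{i+1})$, and the
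$i$th term on the right is $e_i$. If $b=3k-1$, then
$(r_{i+\ell},r_{i+\ell+1})=(x_{i-1},x_i)$, and summation by parts shows
that the right side is
\[
\sum_{i=1}^{\ell}y_i(x_{i-1}-x_i)
=\sum_{i=1}^{\ell}(y_i-y_{i+1})(s-x_i)=\sum_{i=1}^{\ell}e_i.\qedhere
\]
\end{proof}

\subsection{Proof of the fixed-boundary identity}\label{subsec:fixed}

Fix $r_1\geq\cdots\geq r_k\geq0$, and put $c_i:=r_i+s$ for
$1\leq i\leq\ell$. We first add the two chains.

\begin{lemma}\label{lem:merge}
For every $\bs\nu\in\Z^\ell$, we have
\[
\sum_{\substack{\bs x,\bs y\in\Z^\ell\\ \bs x+\bs y=\bs\nu}}
F_1\cdots F_\ell
=\prod_{i=1}^{\ell}\qbinom{c_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}.
\]
\end{lemma}

\begin{proof}
We sum over the pairs $(x_i,y_i)$ in the order $i=1,\ldots,\ell$. At step
$i$ the summand is $F_i\cdots F_\ell$, in which only $F_i$ involves
$(x_i,y_i)$. We may assume that $F_{i+1}\cdots F_\ell\neq0$. Since
$\bs r$ is weakly decreasing, $A:=s-x_{i+1}$ and $B:=r_i-y_{i+1}$ are
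then nonnegative. With $\alpha:=x_i-x_{i+1}$ and $\beta:=y_i-y_{i+1}$,
the exponent $e_i$ is $\alpha(B-\beta)$ if $b=3k+1$, and
$\beta(A-\alpha)$ if $b=3k-1$. In both cases \eqref{eq:vandermonde} gives
\[
\sum_{x_i+y_i=\nu_i}F_i=\qbinom{A+B}{\nu_i-\nu_{i+1}}
=\qbinom{c_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}.
\]
This depends only on $\bs\nu$ and $\bs r$, so it comes out of the
remaining sums.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Sum Lemma~\ref{lem:summand} over $\bs x$ and $\bs y$. These may range
over all of $\Z^\ell$, since $F_1\cdots F_\ell$ vanishes outside
\eqref{eq:cone}. By Lemma~\ref{lem:merge}, \eqref{eq:N}, and
Lemma~\ref{lem:duality} with $t=q^s$, the result is $w(\bs r)$ times
\[
\sum_{\bs\nu}\prod_{i=1}^{\ell}q^{\nu_i^2-r_i\nu_i}
\qbinom{c_i-\nu_{i+1}}{\nu_i-\nu_{i+1}}
=\sum_{\bs\nu}N_{\bs c}(\bs\nu)\,q^{s\abs{\bs\nu}}
=\sum_{\bs m}N_{\bs c}(\bs c-\bs m)\,q^{s\abs{\bs m}}.
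\]
Here $c_i-c_{i+1}$ equals $r_i-r_{i+1}$ for $i<\ell$, and $r_\ell+r_k$
for $i=\ell$. By \eqref{eq:Nflip}, the last sum is therefore
\eqref{eq:W}, term by term.
\end{proof}

\subsection{From the fixed-boundary identity to the product}

What remains is to read off exponents, as in \cite{HLOP,LO}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\Cone$ the largest coordinate is $r_1$ and every $e_i$ is
nonnegative. So the proof of Lemma~\ref{lem:summand} gives
$Q(\bs n)\geq\frac34r_1^2$. Thus $Z_{3,b}(q)$ converges, both formally
and absolutely for $\abs q<1$, and we may group its terms by boundary.
Theorem~\ref{thm:fixed} and Proposition~\ref{prop:warnaar} give
\begin{equation}\label{eq:product}
Z_{3,b}(q)=\theta_{k+1}^2\,\theta_{2k+2}
\prod_{\substack{n\geq1\\ L\nmid n}}\frac1{(1-q^n)^2}
=\frac{\theta_{k+1}^2\,\theta_{2k+2}}{\theta_1\theta_2\cdots\theta_{L-1}}.
\end{equation}
Now $3(k+1)=L\mp1$ and $L\geq7$. Hence $\dist(3i,L\Z)$ equals $0$, $1$ or
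$2$ exactly when $i\equiv0$, $\pm(k+1)$ or $\pm(2k+2)\pmod L$,
respectively, and these five classes are distinct. The corresponding
values of $\rho_{3,b}(i)$ are $0$, $0$ and $1$, and $\rho_{3,b}(i)=2$ for
all other $i$. These are the exponents of $(1-q^i)^{-1}$ in
\eqref{eq:product}, which proves (2). Together with \eqref{eq:HJO}, this
gives (1).

By \eqref{eq:product}, part (3) reduces to the modularity of each
$\theta_j$. Up to sign and a rational power of $q$, $\theta_j$ is
$f(\tau):=g_{(j/L,0)}(L\tau)$, where $g_v$ is the Siegel function. For
$v\in\frac1L\Z^2\setminus\Z^2$, the power $g_v^{12L}$ is a modular
function with no zeros or poles in the upper half-plane. It depends only
on $v$ modulo $\Z^2$, and satisfies
$g_v^{12L}(\gamma\tau)=g_{v\gamma}^{12L}(\tau)$ for
$\gamma\in\operatorname{SL}_2(\Z)$ \cite[Chapter~2, \S1]{KubertLang}. If
$\gamma\in\Gamma(L)$, then $L\cdot\gamma\tau=\gamma'(L\tau)$ for some
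$\gamma'\in\operatorname{SL}_2(\Z)$ whose top row is congruent to $(1,0)$
modulo $L$. Hence $f^{12L}$ is invariant under $\Gamma(L)$, and so $f$
transforms by a character of $\Gamma(L)$. This proves (3).
\end{proof}

\end{document}
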